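# A short proof of the numerical triviality criterion for adelic line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang characterized the numerically trivial adelic line bundles on a quasi-projective variety over a finitely generated field. We give a much shorter proof. Its only substantial arithmetic inputs are the Hodge inequality on projective arithmetic varieties and the Faltings–Hriljac theorem for projective curves. The proof also gives the equality case of the Hodge index theorem on quasi-projective varieties with a single test bundle.

## 1. Introduction

Let $F$ be a finitely generated field of transcendence degree $r\ge0$ over $\mathbb Q$. Let $\pi:V\to\operatorname{Spec}F$ be a normal, geometrically integral, quasi-projective variety of dimension $d\ge1$.

Adelic divisors and line bundles are those of Yuan–Zhang [YZ26], with rational coefficients. An integrable $\overline M$ on $V$ has a geometric part $\widetilde M$ over $F$ and a vector-valued height
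$$\mathfrak h_{\overline M}(x)=N_{F(x)/F}(\overline M|_x)/[F(x):F].$$
For $\overline N$ on $F$, write $\overline N\equiv0$ if $\overline N\cdot\overline H_1\cdots\overline H_r=0$ for all integrable $\overline H_i$ on $F$. For $u=\prod u_i^{\lambda_i}\in\mathcal O(V)^\times\otimes\mathbb R$, let $\overline{\mathcal O}(u)$ be the class of the adelic divisor $\sum\lambda_i\widehat{\operatorname{div}}\,u_i$.

**Theorem 1.** *For an integrable adelic line bundle $\overline M$ on $V$, the following are equivalent.*

*(a) $\overline M\cdot\overline L_1\cdots\overline L_d\cdot\pi^*\overline H_1\cdots\pi^*\overline H_r=0$ for all integrable $\overline L_i$ on $V$ and $\overline H_i$ on $F$.*

*(b) $\mathfrak h_{\overline M}(x)\equiv0$ for all $x\in V(\overline F)$.*

*(c) $\overline M=\pi^*\overline N+\overline{\mathcal O}(u)$ for an integrable $\overline N\equiv0$ on $F$ and some $u\in\mathcal O(V)^\times\otimes\mathbb R$.*

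This is Shang's main theorem [Sh, Theorem 1.2]. There, (a) is written as the numerical triviality of a Deligne pairing, which means the same thing [Sh, Remark 1.4].

**The unit term.** Shang regards $\overline{\mathcal O}(u)$ as trivial [Sh, Remark 1.9]. With that convention, (c) is exactly Shang's condition $\overline M\simeq\pi^*\overline N$. If isomorphism means isometry, as in [YZ26], the term cannot be omitted. On $\mathbb G_{m,\mathbb Q}$, the bundle $\overline{\mathcal O}(t^{\sqrt2})$ satisfies (a) and (b). It is not a pullback, because $|t|^{\sqrt2}$ is not a constant times a rational power of $|t|$. We keep the term so that the statement is correct under either convention.

Let $\mathbf 1$ be the trivial line bundle with the archimedean metric $\|1\|=e^{-1}$. A *polarization* of $F$ is an ample hermitian line bundle $\overline H$, with smooth positive curvature, on a normal projective model of $F$ over $\mathbb Z$.

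**Theorem 2.** *Let $\overline M$ and $\overline A$ be integrable on $V$, with $\widetilde A^d>0$. Assume that $\overline A-\epsilon\mathbf 1$ and $\overline A\pm\epsilon\overline M$ are nef for some rational $\epsilon>0$. Suppose that*
$$\widetilde M\cdot\widetilde A^{d-1}=0,\qquad \overline M^2\cdot\overline A^{d-1}\cdot(\pi^*\overline H)^r=0\quad\text{for every polarization }\overline H.$$
*Then $\overline M=\pi^*\overline N+\overline{\mathcal O}(u)$, with $\overline N$ integrable on $F$ and $u\in\mathcal O(V)^\times\otimes\mathbb R$.*

A bundle $\overline A$ with the required positivity always exists. Write $\overline M=\overline M_1-\overline M_2$ with $\overline M_i$ nef, choose $\overline A_0$ ample on a projective model, and take
$$\overline A=\overline M_1+\overline M_2+\overline A_0+\mathbf 1.\tag{1}$$
Thus Theorem 2 contains Shang's second theorem [Sh, Theorem 1.3], which assumes the two vanishings for *all* tuples $\overline A_1,\dots,\overline A_{d-1}$.

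**Previous work.** The arithmetic Hodge index theorem is due to Faltings [Fa] and Hriljac [Hr] for surfaces, and to Moriwaki [Mo96] in higher dimension. Yuan and Zhang proved it for adelic line bundles on projective varieties [YZ17, YZ13]. Together with Qu–Yin [QY], this gives Theorem 1 for projective varieties over number fields. Abboud [Ab] proved a local quasi-projective version for compactly supported vertical bundles.

To my knowledge, [Sh] contains the only previous proof of Theorem 1 in general. Besides the two inputs of §2, it uses:

- arithmetic Demailly approximation and the function-field pseudo-effectivity theorem;
- Xie–Yuan's pencils and a reduction to complete intersection curves;
- b-divisors and the negativity lemma;
- resolution in codimension two;
- elliptic regularity and flat metrics in higher dimension.

**What is new.** We prove Theorem 1 without these tools, and we obtain the stronger Theorem 2. The proof consists of three independent arguments.

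1. A formal argument with signatures shows that $\overline M$ may be tested against every integrable bundle on the *function field* of $V$ (§3). It adapts the variational method of Błocki [Bł] and Yuan–Zhang [YZ17].
2. On the function field, $\overline M$ descends one transcendence degree at a time, so the rigidity argument is needed only for curves (§4). The outline for a curve, Néron–Tate heights followed by local constancy, is as in [YZ13] and [Sh].
3. The implication from heights to intersection numbers is proved directly in all dimensions (§5). As in [QY] and [Sh], we cut by sections whose normalized logarithmic norm tends to zero in $L^1$. Here the sections are explicit: they are $P(s_0^m,\dots,s_k^m)$ for one fixed form $P$. Power sums already occur in the complex-analytic step of [QY].

## 2. Preliminaries

We omit pullback signs. A *model* of a finitely generated field is an integral, flat, quasi-projective $\mathbb Z$-scheme with that function field.

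Let $\mathcal U$ be a normal model, with boundary divisor $\overline{\mathcal E}$. An adelic divisor $\overline D$ on $\mathcal U$ is a limit of arithmetic Cartier divisors $\overline D_j=(D_j,g_j)$ on normal projective compactifications $\mathcal X_j$:
$$-\epsilon_j\overline{\mathcal E}\le\overline D-\overline D_j\le\epsilon_j\overline{\mathcal E},\qquad\epsilon_j\to0.\tag{2}$$
We may assume that $\overline{\mathcal E}$ is defined on every $\mathcal X_j$, and that $\overline D_j$ and $\overline{\mathcal E}$ define smooth metrics. Adelic line bundles are adelic divisors modulo principal divisors. Objects on $V$, or on a field, are obtained by taking direct limits over models.

We use the following foundational facts from [YZ26, Chapters 2 and 4] and [Mo00, §§1–2].

- **Positivity.** A product of nef classes is nonnegative. So is a product of nef classes with one effective integrable divisor. Hence intersection numbers are continuous in each variable for the convergence (2).
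- **Projection formula.** Let $K\subset E$ be finitely generated, with $\operatorname{trdeg}_{\mathbb Q}K=m$ and $\operatorname{trdeg}_KE=e$. For integrable $\overline L_i$ on $E$ and $\overline N_i$ on $K$, the product $\overline L_1\cdots\overline L_e\cdot\overline N_0\cdots\overline N_m$ equals $\overline N_0\cdots\overline N_m$ times the geometric intersection number of the $\overline L_i$ over $K$.
- **Norms.** The norm for a finite field extension preserves integrability. It sums Green functions over conjugates and is adjoint to pullback for intersection numbers.

In particular, for a polarization $\overline H$ and integrable $\overline L_i$ on $F(V)$,
$$\mathbf 1\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r=\delta\,\widetilde L_1\cdots\widetilde L_d,\qquad\delta=H_{\mathbb Q}^r>0.\tag{3}$$

For $f=\prod f_i^{\lambda_i}\in E^\times\otimes\mathbb R$, the divisor $\widehat{\operatorname{div}}f$ is a limit of principal divisors on any model where the $f_i$ are units. It is therefore integrable, and all its intersection numbers vanish.

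A *Weil bundle* on a projective model is a line bundle with generating sections $s_0,\dots,s_k$ and the metric $\|s\|=|s|/\max_i|s_i|$. Weil bundles are nef. The standard one on $\mathbb P^1_{\mathbb Z}$ satisfies $\overline{\mathcal O}(1)^2=0$.

The two substantial inputs concern projective varieties only.

**Hodge inequality** [YZ17, Theorem 3.2]. *On a normal projective arithmetic variety of dimension $n+1\ge2$, let $\overline N_1,\dots,\overline N_{n-1}$ be ample. If a smooth hermitian line bundle $\overline L$ satisfies $L\cdot N_1\cdots N_{n-1}=0$ on the generic fibre, then $\overline L^2\cdot\overline N_1\cdots\overline N_{n-1}\le0$.*

**Faltings–Hriljac theorem** [YZ26, Theorems 6.5.1 and 5.3.1]. *Let $X$ be a smooth, projective, geometrically connected curve over a finitely generated field $K$ of transcendence degree $m$. Let $\overline A$ be nef and big on $K$. Every $G\in\operatorname{Pic}^0(X)$ has an integrable extension $\overline G$ such that*
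$$\overline L\cdot\overline G\cdot\overline A^m=-2\langle L,G\rangle$$
*for every integrable $\overline L$ of degree zero on $X$. Here $\langle\ ,\ \rangle$ is the Néron–Tate pairing defined by $\overline A$. It is positive definite on $\operatorname{Pic}^0(X)\otimes\mathbb R$.*

The first cited theorem gives $\overline G$ orthogonal to vertical classes, together with the formula for $\overline L=\overline G$. The bilinear formula follows. Definiteness follows from the Northcott property by Minkowski's lemma [Si, Lemma VIII.9.5].

By a *place* of a finitely generated field $E$ we mean either an embedding in $\mathbb C$, or the absolute value with $|p|=1/p$ attached to a component of the fibre over $p$ of a normal projective model. At a point with values in a non-archimedean valued field, the Green function of $\overline D_j$ is $-\log|f|$, where $f$ is a local equation of $D_j$ at the centre. By (2), the Green functions of the $\overline D_j$ converge on $\mathcal U$ away from the support of $D$. The orders of the $D_j$ at any discrete valuation of $E$ also converge.

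**Lemma 3.** *(i) An adelic divisor on a normal model of $E$ is zero if its Green function vanishes at every place of $E$.*

*(ii) A place of $E$ restricts to a place of every subfield $K$.*

*Proof.* (i) By (2), the divisors $\epsilon_j\overline{\mathcal E}\pm\overline D_j$ have nonnegative vertical multiplicities. Their Green functions are nonnegative on a dense subset of $\mathcal X_j(\mathbb C)$, hence wherever they are defined. This forces their horizontal multiplicities to be nonnegative. Both divisors are therefore effective, so $\overline D_j\to0$.

(ii) Only a non-archimedean place $w$ needs an argument. Its residue field has transcendence degree $\operatorname{trdeg}_{\mathbb Q}E$. Passing to $w|_K$ lowers this by at most $\operatorname{trdeg}_KE$. So there are $m=\operatorname{trdeg}_{\mathbb Q}K$ elements of $K$ with algebraically independent residues. Take a normal projective model of $K$ on which they define morphisms to $\mathbb P^1$. The centre of $w|_K$ has dimension $m$, so it is a component of a closed fibre. ∎

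## 3. From one test bundle to all

Let $E/F$ be finitely generated of transcendence degree $d$. Call an integrable class $\overline M$ on $E$ **numerically constant** if
$$\overline M\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r=0$$
for every polarization $\overline H$ of $F$ and all integrable $\overline L_i$ on $E$ with $\widetilde L_1\cdots\widetilde L_d=0$. In this section $E=F(V)$.

**Lemma 4** (compare [HS, Corollary 2.3]). *Let $\overline N_1,\dots,\overline N_{d+r-1}$ be nef on $E$. On integrable classes put $q(x,y)=x\cdot y\cdot\overline N_1\cdots\overline N_{d+r-1}$. If $q(a,a)>0$ and $q(a,x)=0$, then $q(x,x)\le0$. Equality implies $q(x,\cdot)=0$.*

*Proof.* Extend $q$ to real coefficients, and suppose it is positive definite on some plane. This is an open condition, and intersection numbers are limits of those on models. So we may assume that the plane is spanned by smooth hermitian line bundles on one normal projective model, on which the $\overline N_i$ are ample. The plane then contains a nonzero rational class to which the Hodge inequality applies. This is a contradiction.

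Hence $q$ is negative semidefinite on $a^\perp$. If $q(x,x)=0$, then $x$ is orthogonal to $a^\perp$ by Cauchy–Schwarz, and to $a$ by assumption. ∎

**Proposition 5.** *Under the hypotheses of Theorem 2, $\overline M$ is numerically constant on $E$.*

*Proof.* Fix $\overline H$. By (3), there is $c\in\mathbb R$ such that $\overline P=\overline M-c\mathbf 1$ satisfies $\overline P\cdot\overline A^d\cdot\overline H^r=0$. By (3) and the hypotheses, also $\overline P^2\cdot\overline A^{d-1}\cdot\overline H^r=0$.

Call $\overline B$ on $E$ *positive* if $\overline B-\eta\overline A$ is nef for some $\eta>0$. Positive classes span the integrable ones. Also $\overline A\pm\eta\overline P$ are positive for small rational $\eta>0$. The product of $\overline H^r$ with any $d+1$ positive classes is strictly positive, since
$$\overline A^{d+1}\cdot\overline H^r\ge\epsilon\delta\widetilde A^d>0.$$

We prove by induction on $k=1,\dots,d$ that
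$$\overline P\cdot\overline L_1\cdots\overline L_k\cdot\overline A^{d-k}\cdot\overline H^r=0\quad\text{for all integrable }\overline L_i\text{ on }E.$$
The case $k=1$ is Lemma 4 with $a=\overline A$.

Assume the statement for some $k<d$. Fix positive $\overline L_1,\dots,\overline L_{k-1}$ and put
$$[x,y,z]=x\cdot y\cdot z\cdot\overline L_1\cdots\overline L_{k-1}\cdot\overline A^{d-k-1}\cdot\overline H^r.$$
By induction, $[\overline P,\overline A,\cdot]=0$. For positive $\overline B$, Lemma 4 therefore gives
$$[\overline P,\overline P,\overline B]\le0,\quad\text{with equality only if }[\overline P,\cdot,\overline B]=0.\tag{4}$$

For $\overline B=\overline A\pm\eta\overline P$, the two left sides add up to $2[\overline P,\overline P,\overline A]=0$. So both vanish, and $[\overline P,\cdot,\overline A+\eta\overline P]=0$. Hence $[\overline P,\cdot,\overline P]=0$. Thus equality holds in (4) for *every* positive $\overline B$. By multilinearity, this proves the case $k+1$.

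The case $k=d$ says that $\overline M\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r=c\delta\,\widetilde L_1\cdots\widetilde L_d$. ∎

## 4. Descent along a curve

**Proposition 6.** *Let $E/F$ be finitely generated, with $F$ algebraically closed in $E$. Every numerically constant adelic divisor $\overline D$ on $E$ has the form*
$$\overline D=\overline\Delta+\widehat{\operatorname{div}}f,$$
*where $\overline\Delta$ is an integrable adelic divisor on $F$ and $f\in E^\times\otimes\mathbb R$.*

*Proof.* We use induction on $d=\operatorname{trdeg}_FE$. If $d=0$, then $E=F$.

For $d\ge1$, choose $t_1,\dots,t_{d-1}\in E$ algebraically independent over $F$. Let $K$ be the algebraic closure of $F(t_1,\dots,t_{d-1})$ in $E$, and put $m=r+d-1$. Then $E=K(X)$ for a smooth, projective, geometrically connected curve $X/K$. The hypothesis gives
$$\overline D\cdot\overline T\cdot\overline A_1\cdots\overline A_{d-1}\cdot\overline H^r=0\tag{5}$$
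for all integrable $\overline A_i$ on $K$ and all integrable $\overline T$ of degree zero on $X$.

In the notation of (2), the divisors $D_j|_X$ are supported in a fixed finite set. They converge to a real divisor $D_X$ on $X$.

**Step 1: $D_X$ is a real principal divisor.** Fix $\overline H$ and put
$$\overline A=\overline H+\sum_i t_i^*\overline{\mathcal O}(1).$$
This class is nef on $K$. It is big because $\overline A^{m+1}\ge\overline H^{r+1}>0$. Every monomial in $\overline A^m$ contains either $\overline H^r$ or some $(t_i^*\overline{\mathcal O}(1))^2$. Monomials of the second kind have zero intersection numbers by the projection formula. So (5) gives
$$\overline D\cdot\overline T\cdot\overline A^m=0$$
whenever $\overline T$ has degree zero on $X$.

Taking $\overline T=\mathbf 1$ gives $\deg D_X=0$. Subtract from the $\overline D_j$ multiples of one fixed model divisor, with coefficients tending to zero, to obtain divisors $\overline D_j'$ of degree zero on $X$. For $G\in\operatorname{Pic}^0(X)$, the Faltings–Hriljac theorem gives
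$$0=\overline D\cdot\overline G\cdot\overline A^m=\lim_j\overline D_j'\cdot\overline G\cdot\overline A^m=-2\langle D_X,G\rangle.$$
Hence $D_X=\operatorname{div}_Xf$ for some $f\in E^\times\otimes\mathbb R$.

Replace $\overline D$ by $\overline D-\widehat{\operatorname{div}}f$, so that $D_X=0$. Shrink $\mathcal U$ so that $D|_{\mathcal U}=0$ and $\mathcal U$ maps to a model of $K$, with generic fibre $\mathcal U_K$ open in $X$. Let $g$ be the Green function of $\overline D$. We show that $g$ is constant on the points of $\mathcal U_K$ over each place $v$ of $K$.

**Step 2: archimedean places.** Choose normal projective models $\mathcal S\to\mathcal B$ of $K$ and $F$. Choose ample bundles $\overline A$ on $\mathcal S$ and $\overline H$ on $\mathcal B$, both with positive curvature. After shrinking, $\mathcal U(\mathbb C)$ is smooth over a manifold open in $\mathcal S(\mathbb C)$ on which
$$\theta=c_1(\overline A)^{d-1}\wedge c_1(\overline H)^r$$
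is a volume form.

Apply (5) to $\overline T=(0,\varphi)$ with $\varphi\in C_c^\infty(\mathcal U(\mathbb C))$. Integrating by parts for $g_j$ and passing to the limit gives
$$\int g\,dd^c\varphi\wedge\theta=0.$$
This holds first for conjugation-invariant $\varphi$, and then for all $\varphi$ by symmetry.

In local product coordinates $(z,s)$, with $z$ along the fibre, take $\varphi=\varphi_1(z)\varphi_2(s)$. Since $g$ is continuous, we get $\int g(z,s)\,dd^c\varphi_1(z)=0$ for every $s$. By Weyl's lemma, $g$ is harmonic on every fibre.

The fibre over $v:K\hookrightarrow\mathbb C$ is the compact connected Riemann surface $X_v(\mathbb C)$ minus finitely many points. Near a puncture, $g_j=-a_j\log|z|+O_j(1)$, and $a_j\to0$ because $D_X=0$. By (2), $g=o(\log|z|)$. So $g$ extends harmonically to $X_v(\mathbb C)$ and is constant.

**Step 3: places over a prime $p$.** By Lemma 3(ii), we can choose $\mathcal S\to\mathcal B$ so that $v$ and $v|_F$ are given by prime divisors $W\subset\mathcal S$ and $W_0\subset\mathcal B$. Then $W$ maps onto $W_0$, and their dimensions are $m$ and $r$. For ample $\overline A$ on $\mathcal S$ and $\overline H$ on $\mathcal B$, we therefore have
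$$\gamma:=A^{d-1}\cdot H^r\cdot W>0.$$

Let $\mathscr X$ be a regular projective model of $X$ over the discrete valuation ring $\mathcal O_{\mathcal S,W}$. Every projective model over this ring is dominated by a regular one [Lip]. Put
$$Q_j=\sum_Y\operatorname{ord}_Y(D_j)\,Y,\qquad Q=\lim_jQ_j,$$
where $Y$ runs over the prime divisors of $\mathscr X$. Since $D_X=0$, the divisor $Q$ is supported in the special fibre.

Fix a component $Y$ of the special fibre. Extend $\mathscr X$ to a projective model of $E$ over $\mathcal S$, and blow up the closure of $Y$. This leaves $\mathscr X$ unchanged. It produces an effective Cartier divisor $T$, lying over $W$, with $T|_{\mathscr X}=Y$.

Put $\overline T=(T,0)$, and compute on a model that also dominates $\mathcal X_j$. Components of $T$ that do not dominate $W$ contribute nothing, because $A^{d-1}H^r$ has $\dim W$ factors. The projection formula gives
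$$\overline D_j\cdot\overline T\cdot\overline A^{d-1}\cdot\overline H^r=\gamma\log p\;(Q_j\cdot Y).$$
By (5), $Q\cdot Y=0$ for every $Y$. Zariski's lemma [Liu, Theorem 9.1.23] now gives $Q=c\operatorname{div}(p)$ for some $c\in\mathbb R$.

The number $c$ does not change when $\mathscr X$ is replaced by a dominating regular model. Take one that dominates $\mathcal X_j$. On it, (2) reads
$$-\epsilon_j\mathcal E\le D_j-c\operatorname{div}(p)\le\epsilon_j\mathcal E.$$
Thus $|g_j-c\log p|\le\epsilon_jg_{\mathcal E}$ at every point of $\mathcal U_K$ with values in a valued extension of $(K,v)$. Hence $g=c\log p$ at all these points.

**Step 4: descent.** Choose a closed point $x\in\mathcal U_K$ and put
$$\overline\Delta=N_{K(x)/K}(\overline D|_x)/[K(x):K].$$
This is an integrable adelic divisor on $K$. Its Green function at a place $v$ is an average of values of $g$ over $v$, so it equals the constant found in Step 2 or 3. By Lemma 3, $\overline D=\overline\Delta$ on $E$.

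Finally, $\overline\Delta$ is numerically constant on $K$. To see this, test $\overline D$ against one bundle of positive degree on $X$ and $d-1$ bundles from $K$, and apply the projection formula. The induction hypothesis for $K/F$ finishes the proof. ∎

**Proof of Theorem 2.** Represent $\overline M$ by an adelic divisor $\overline D$ on $V$. By Propositions 5 and 6, $\overline D=\overline\Delta+\widehat{\operatorname{div}}f$ on $E=F(V)$. Comparing orders along the prime divisors of $V$ shows that $\operatorname{div}_Vf$ has rational coefficients.

Apply a $\mathbb Q$-linear retraction $\mathbb R\to\mathbb Q$ to the exponents of $f$. This gives $f_0\in E^\times\otimes\mathbb Q$ with the same divisor on $V$. Since $V$ is normal, $u=f/f_0$ lies in $\mathcal O(V)^\times\otimes\mathbb R$.

The adelic divisor $\overline D-\overline\Delta-\widehat{\operatorname{div}}f_0-\widehat{\operatorname{div}}\,u$ is defined on $V$ and vanishes at every place of $E$. It is zero by Lemma 3(i). ∎

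## 5. From heights to intersection numbers

Let $\mathcal X$ be a projective arithmetic variety of dimension $n+1$. The first lemma is a familiar Stone–Weierstrass argument; compare the lattice divisors of [Sz].

**Lemma 7.** *Every hermitian line bundle on $\mathcal X$ is a uniform limit of rational linear combinations of Weil bundles.*

*Proof.* Every line bundle is a difference of globally generated ones. So it suffices to approximate continuous conjugation-invariant functions on $\mathcal X(\mathbb C)$.

Let $\Lambda$ consist of the rational multiples of the functions $\log(\max|s_i|/\max|t_j|)$, where $(s_i)$ and $(t_j)$ generate the same line bundle. Taking products of families shows that $\Lambda$ is a $\mathbb Q$-vector space. Taking unions shows that it is stable under $\varphi\mapsto\max(\varphi,0)$. It contains the constant $\log2$.

Embed $\mathcal X$ in a projective space, with its Weil metric. If $y\notin\{x,\bar x\}$, some real form vanishes at $x$ but not at $y$. Rounding the coefficients of a large multiple gives an integer form $Q$ with $\|Q(y)\|>\max(1,\|Q(x)\|)$. So $\log\max(1,\|Q\|)\in\Lambda$ separates $x$ and $y$. The lattice form of the Stone–Weierstrass theorem applies. ∎

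**Lemma 8.** *Let $\overline L$ be a Weil bundle and let $\Sigma\subset\mathcal X$ be a finite set of closed points. There is a sequence of effective rational Cartier divisors $Z_m$, disjoint from $\Sigma$, such that*
$$(\overline N_1\cdots\overline N_n\,|\,Z_m)\longrightarrow\overline L\cdot\overline N_1\cdots\overline N_n$$
*whenever each $\overline N_i$ is a smooth hermitian bundle or a Weil bundle.*

*Proof.* We may assume that $\Sigma$ is nonempty. Let $s_0,\dots,s_k$ define $\overline L$. By prime avoidance, there is an integer form $P(T_0,\dots,T_k)$ of degree $e>0$ such that $P(s_0,\dots,s_k)$ has no zero on $\Sigma$.

Add $\sum_i a^{i+1}T_i^e$ to $P$, where $a$ is a large multiple of all residue characteristics of $\Sigma$. This does not affect $\Sigma$. Now $P$ also has no zero on the compact set
$$S=\{z\in\mathbb C^{k+1}\setminus\{0\}:\ |z_i|\in\{0,1\}\text{ for all }i\},$$
because the added term belonging to the last nonzero coordinate dominates.

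Let $m\to\infty$ through integers congruent to $1$ modulo $|\kappa(y)^\times|$ for all $y\in\Sigma$. The $m$-th power map is the identity on these residue fields. So
$$\sigma_m=P(s_0^m,\dots,s_k^m)$$
has no zero on $\Sigma$. Put $Z_m=\frac1{me}\operatorname{div}\sigma_m$ and $u_m=\frac1{me}\log\|\sigma_m\|$.

The $u_m$ are uniformly bounded above. They tend to zero at every point: if $\max|z_i|=1$, then the distance from $(z_i^m)_i$ to $S$ tends to zero. Locally on a resolution of $\mathcal X(\mathbb C)$, the functions $u_m+\log\max|s_i|$ are plurisubharmonic. The compactness theorem for subharmonic functions [Hö, Theorem 3.2.12] therefore gives $u_m\to0$ in $L^1$. For smooth $\overline N_i$, we obtain
$$(\overline N_1\cdots\overline N_n\,|\,Z_m)-\overline L\cdot\overline N_1\cdots\overline N_n=\int u_m\,c_1(\overline N_1)\cdots c_1(\overline N_n)\longrightarrow0.$$

In general, write the smooth $\overline N_i$ as differences of semipositive ones. In the Weil metrics of the remaining $\overline N_i$, replace the maximum by the $\ell^{2q}$-norm. This changes both sides of the asserted limit by $O(1/q)$, uniformly in $m$, because $Z_m$ is effective and its class is independent of $m$. Let $q\to\infty$. ∎

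**Proposition 9.** *Let $\mathcal X\to\mathcal B$ be a surjective morphism of projective arithmetic varieties, with $\dim\mathcal B=r+1$ and generic fibre $X$ of dimension $d$. Let $\overline H$ be smooth and nef on $\mathcal B$, with $H_{\mathbb Q}^r>0$. Let $\overline N$ be a smooth hermitian bundle on $\mathcal X$. Suppose that*
$$(\overline N\cdot\overline H^r\,|\,\overline{\{x\}})\ge0$$
*for all closed points $x$ of a dense open set $U\subset X$. Then $\overline N\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r\ge0$ for all Weil bundles $\overline L_i$.*

*Proof.* We use induction on $d$. The case $d=0$ is the hypothesis. For $d\ge1$, normalization and Stein factorization allow us to assume that $\mathcal X$ and $\mathcal B$ are normal and $X$ is geometrically integral.

We first show that $\nu:=N\cdot L_2\cdots L_d\ge0$ on $X$. The cycle $L_2\cdots L_d$ is represented by an effective sum of curves meeting $U$. Suppose $N$ has negative degree on one of them, with normalization $C$. Then a positive multiple of $-N|_C$ equals $\phi^*\mathcal O(1)$ for a finite map $\phi:C\to\mathbb P^1$.

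Heights defined by two models of one line bundle differ by a bounded function [Mo00, §3]. For a positive integer $k$, the Weil height of $(1:k)$ relative to $\overline H$ is $H_{\mathbb Q}^r\log k$. So the $\overline N$-heights of the points above $(1:k)$ tend to $-\infty$. This contradicts the hypothesis, and proves $\nu\ge0$.

Over a dense open set $\mathcal B^\circ$, the morphism is flat with geometrically integral fibres. Hence every prime divisor $W\subset\mathcal X$, with finitely many exceptions, is of one of two kinds.

- $W$ dominates $\mathcal B$ and meets $U$. Then $(\overline N\cdot\overline L_2\cdots\overline L_d\cdot\overline H^r\,|\,W)\ge0$ by induction.
- $W$ is the closure of the fibre over the generic point of a prime divisor $W_0$ meeting $\mathcal B^\circ$. Then the same number equals $\nu\,(\overline H^r|W_0)\ge0$, by flatness and the projection formula.

Let $\Sigma$ contain a closed point of each of the finitely many remaining divisors, and apply Lemma 8 to $\overline L_1$. Every component of every $Z_m$ contributes nonnegatively, so the limit is nonnegative. ∎

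## 6. Proof of Theorem 1

Suppose first that $\overline M=\pi^*\overline N+\overline{\mathcal O}(u)$, with $\overline N$ any integrable class on $F$. The projection formula gives
$$\overline M\cdot\overline L_1\cdots\overline L_d\cdot\overline H_1\cdots\overline H_r=(\widetilde L_1\cdots\widetilde L_d)(\overline N\cdot\overline H_1\cdots\overline H_r).$$
Also, $\mathfrak h_{\overline M}(x)-\overline N$ is the class of a real principal divisor, so it is numerically trivial. For such $\overline M$, each of (a) and (b) is therefore equivalent to $\overline N\equiv0$.

It remains to show that each of (a) and (b) forces $\overline M$ to have this form. We claim that each implies
$$\overline M\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r=0\tag{6}$$
for every polarization $\overline H$ and all integrable $\overline L_i$ on $V$. For (a), this is immediate.

Assume (b). Represent $\overline M$ by $\overline D$ on a model of $V$, with approximations (2). The divisors $\epsilon_j\overline{\mathcal E}\pm(\overline D_j-\overline D)$ are effective and supported on the boundary. So their $\overline H$-heights are nonnegative on $V$. By (b), the same holds for $\epsilon_j\overline{\mathcal E}\pm\overline D_j$.

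If the $\overline L_i$ are Weil bundles, Proposition 9 on a common model gives
$$\bigl|\overline D_j\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r\bigr|\le\epsilon_j\,\overline{\mathcal E}\cdot\overline L_1\cdots\overline L_d\cdot\overline H^r.$$
Letting $j\to\infty$ proves (6) for Weil bundles. Lemma 7 and continuity, applied to one $\overline L_i$ at a time, extend it to all integrable bundles. This proves the claim.

Now take $\overline A$ as in (1). In (6), put $\overline L_2=\dots=\overline L_d=\overline A$. The choice $\overline L_1=\mathbf 1$ gives $\widetilde M\cdot\widetilde A^{d-1}=0$, by (3). The choice $\overline L_1=\overline M$ gives $\overline M^2\cdot\overline A^{d-1}\cdot\overline H^r=0$. By Theorem 2, $\overline M=\pi^*\overline N+\overline{\mathcal O}(u)$. ∎

## References

[Ab] M. Abboud, *A local version of the arithmetic Hodge index theorem over quasiprojective varieties*, arXiv:2503.14099.

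[Bł] Z. Błocki, *Uniqueness and stability for the complex Monge–Ampère equation on compact Kähler manifolds*, Indiana Univ. Math. J. 52 (2003).

[Fa] G. Faltings, *Calculus on arithmetic surfaces*, Ann. of Math. 119 (1984).

[Hö] L. Hörmander, *Notions of Convexity*, Birkhäuser, 1994.

[Hr] P. Hriljac, *Heights and Arakelov's intersection theory*, Amer. J. Math. 107 (1985).

[HS] F. Hu and J. Song, *Height growth of rational self-maps*, arXiv:2610.33570.

[Lip] J. Lipman, *Desingularization of two-dimensional schemes*, Ann. of Math. 107 (1978).

[Liu] Q. Liu, *Algebraic Geometry and Arithmetic Curves*, Oxford University Press, 2002.

[Mo96] A. Moriwaki, *Hodge index theorem for arithmetic cycles of codimension one*, Math. Res. Lett. 3 (1996).

[Mo00] A. Moriwaki, *Arithmetic height functions over finitely generated fields*, Invent. Math. 140 (2000).

[QY] B. Qu and H. Yin, *Arithmetic Demailly approximation theorem*, arXiv:2208.13230.

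[Sh] L. Shang, *Numerical triviality of adelic line bundles on quasi-projective varieties*, arXiv:2611.38861.

[Si] J. Silverman, *The Arithmetic of Elliptic Curves*, 2nd ed., Springer, 2009.

[Sz] M. Szachniewicz, *Existential closedness of $\overline{\mathbb Q}$ as a globally valued field via Arakelov geometry*, preprint, 2023.

[YZ13] X. Yuan and S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles II*, arXiv:1304.3539.

[YZ17] X. Yuan and S.-W. Zhang, *The arithmetic Hodge index theorem for adelic line bundles*, Math. Ann. 367 (2017), 1123–1171.

[YZ26] X. Yuan and S.-W. Zhang, *Adelic Line Bundles on Quasi-projective Varieties*, Annals of Mathematics Studies, 2026; arXiv:2105.13587.
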